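\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\dH}{\dot{\mathsf H}}
\newcommand{\cD}{\mathcal D}
\newcommand{\bp}{\mathbf p}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{On the optimal form bound for potentials\\ in Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abstract perturbation theory produces a self--adjoint operator from a
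perturbation of relative form bound less than $1$. We prove that for potentials
in the three--dimensional Dirac operator the true threshold is $3/2$. Every
electrostatic potential with form bound below $3/2$ defines a unique
self--adjoint operator with domain in $\sH^{1/2}$, and this fails at $3/2$.
Nothing is assumed about the sign or the singularities of the potential, which
may be a distribution. In terms of the relative operator bound the optimal
threshold is $\sqrt3$. For attractive potentials obeying the corresponding
scale--invariant bounds we prove the Talman and Esteban--S\'er\'e minimax
principles up to the same thresholds. As an application, the infimum of the
first minimax level over attractive potentials with a given bound on the
$\sL^3$--norm jumps from $-1/2$ to $-1$ at the critical norm.
\end{abstract}

\section{Introduction and main results}

\subsection{General discussion}

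Let $H_0$ be the free Dirac operator and $h_0$ its form on $\sH^{1/2}$ (see
Appendix). For a singular potential $V$ one would like to know whether $H_0+V$
has a self--adjoint realisation with domain in the energy space $\sH^{1/2}$,
and whether the eigenvalues in the gap $(-1,1)$ can be computed variationally.

General operator theory settles the first question when $V$ has relative bound
less than $1$, either as an operator (Kato--Rellich) or as a form (the
pseudo--Friedrichs extension, \cite{Kato}, VI.3.4). For $V=-\nu/|x|$ this covers
$\nu<1/2$ and $\nu<2/\pi$, respectively, whereas the correct ranges are
$\nu<\sqrt3/2$ for the domain $\sH^1$ and $\nu<1$ for a domain in $\sH^{1/2}$.
The results known to us that go beyond the abstract bounds use the Coulomb
structure. They assume either a pointwise estimate $|V(x)|\leqslant\nu/|x|$, see
\cite{Nenciu} and the history in \cite{ELS19}, or that $V$ is the Coulomb
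potential of a measure \cite{ELS1}.

The second question has a similar history. Following \cite{GLS,DES}, Morozov and
M\"uller \cite{MM} proved an abstract minimax principle for form perturbations
and checked its hypotheses under a pointwise Coulomb bound. The full range of
Coulomb couplings was treated in \cite{ELS19,SST}, and general charge
distributions in \cite{ELS1,ELS2}. For the latter, Ammari and Qiu \cite{AQ} have
recently proved the sharp lower bound on the first eigenvalue.

We show that the constant $1$ can be improved for all scalar potentials, and we
find the optimal constants for a realisation in the energy space. They are $3/2$
for the form bound and $\sqrt3$ for the operator bound. The first of these is
decided by the smooth potential $3/(1+|x|^2)$ of Loss and Yau \cite{LY}. The
critical Coulomb potential has the slightly larger form bound $\pi/2$.

The usual argument tests $H_0+V$ on the spectral subspaces of the free operator.
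We first multiply these subspaces by two different scalar weights, built from
harmonic functions in $\R^4_+$. The form is then uniformly positive on one
weighted subspace and uniformly negative on the other, with constants that do
not depend on the size of the weights.

The closest earlier work is in spin geometry. We use the refined Kato inequality
of Stein and Weiss \cite{SW}. The two norm bounds in Lemma~\ref{BS} are, up to
stereographic projection and approximation, the eigenvalue inequalities of
Hijazi, Montiel and Zhang \cite{HMZ} and of Hijazi \cite{Hijazi} for conformal
metrics on the sphere, and our weights correspond to the conformal change in
\cite{HMZ}. Frank and Loss \cite{FL} used Hijazi's method for zero modes in
$\R^3$. These results exclude zero modes. For singular potentials of arbitrary
sign we need the uniform resolvent estimate of Proposition~\ref{key}. We include
proofs of all these inequalities.

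Throughout, $\|\cdot\|$ is the $\sL^2$--norm, $\bp:=-\ii\nabla$ and
$k[f]:=\||\bp|^{1/2}f\|^2$. Sobolev spaces are taken over $\R^3$, with values in
$\C$, $\C^2$ or $\C^4$ as the context requires. The results are stated in the
next two subsections. Section~\ref{weights} introduces the weighted subspaces,
and Sections~\ref{saproofs} and \ref{mmproofs} contain the remaining proofs.

\subsection{Self--adjointness}

By a \emph{potential} we mean a distribution $V$ with values in the Hermitian
$4\times4$ matrices whose form $v[\Psi]=\langle\Psi,V\Psi\rangle$ extends
continuously from $C_0^\infty$ to $\sH^{1/2}$. Then $H_0+V$ is bounded from
$\sH^{1/2}$ to $\sH^{-1/2}$. A self--adjoint operator $H$ in $\sL^2$ is a
\emph{distinguished realisation} of $H_0+V$ if
\begin{equation}\label{dist}
 D(H)\subset\sH^{1/2}\qquad\text{and}\qquad H\Psi=(H_0+V)\Psi\quad
 \text{for all }\Psi\in D(H).
\end{equation}
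We write $V\in\mathcal F_\vartheta$ if there are real scalar distributions
$U_\pm$ and a constant $C\geqslant0$ such that
\begin{equation}\label{class}
 -U_-\leqslant V\leqslant U_+,\qquad
 \big\langle U_\pm,|f|^2\big\rangle\leqslant\vartheta\,k[f]+C\|f\|^2
 \quad\text{for all }f\in C_0^\infty,
\end{equation}
where the first inequalities hold as forms on $C_0^\infty$. An
\emph{electrostatic} (i.e., scalar) potential belongs to $\mathcal F_\vartheta$
exactly when $|v[\Psi]|\leqslant\vartheta\||H_0|^{1/2}\Psi\|^2+C\|\Psi\|^2$ for
some $C$. Such a potential need not be a function; see \cite{MV} for a
description of form bounded distributions.

\begin{The}\label{main}
Let $V\in\mathcal F_\vartheta$ with $\vartheta<3/2$. Then $H_0+V$ has a unique
distinguished realisation $H$. Its domain is
$\{\Psi\in\sH^{1/2}:(H_0+V)\Psi\in\sL^2\}$. If $(j_\delta)$ is a standard
non--negative mollifier, then $H_0+j_\delta*V\to H$ in the strong resolvent
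sense as $\delta\searrow0$.
\end{The}

For a matrix function $V$ let $|V(x)|$ be the operator norm of $V(x)$.

\begin{The}\label{operator}
Let $V$ be a measurable Hermitian matrix function with
\begin{equation}\label{opbound}
 \big\||V|f\big\|\leqslant A\|\nabla f\|+C\|f\|\quad\text{for all }f\in\sH^1.
\end{equation}
\begin{enumerate}
\item[\textup{(a)}] If $A<\sqrt3$, then $H_0+V$ has a unique distinguished
realisation.
\item[\textup{(b)}] If $A<3/2$ and $V$ is electrostatic, then $H_0+V$ is
self--adjoint on $\sH^1$, and $C_0^\infty$ is an operator core.
\end{enumerate}
\end{The}

The constants in Theorems~\ref{main} and \ref{operator}(a) are optimal:

\begin{The}\label{sharp}
There is a smooth electrostatic $V\leqslant0$ in $\mathcal F_{3/2}$ which
satisfies \eqref{opbound} with $A=\sqrt3$ and for which $H_0+V$ has no
distinguished realisation.
\end{The}

We have not determined the best constant in Theorem~\ref{operator}(b). By
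Theorem~\ref{sharp} it lies in $[3/2,\sqrt3]$.

\subsection{Application to the minimax principles}

Let $P_\pm$ be the positive and negative spectral projectors of $H_0$, and let
$T_\pm$ be the projectors on the upper and lower 2--spinors. For
$\Lambda_\pm=P_\pm$ (the choice of Esteban and S\'er\'e) or $\Lambda_\pm=T_\pm$
(the choice of Talman) put $\mathfrak D_\pm:=\Lambda_\pm\sH^{1/2}$ and
\begin{equation}\label{levels}
 \lambda_n:=\inf_{\substack{\mathfrak V\subset\mathfrak D_+\\ \dim\mathfrak V=n}}
 \ \sup_{\Psi\in(\mathfrak V\oplus\mathfrak D_-)\setminus\{0\}}
 \frac{h_0[\Psi]+v[\Psi]}{\|\Psi\|^2}.
\end{equation}
Let $b:=\inf\big(\sigma_{\mathrm{ess}}(H)\cap(-1,\infty)\big)$. We denote by
$\mu_n$ the $n^{\mathrm{th}}$ eigenvalue of $H$ in $(-1,b)$, counted from below
with multiplicity, and put $\mu_n:=b$ if there are fewer than $n$ of them.

\begin{The}\label{minimax}
Let $V$ be a measurable Hermitian matrix function with $-W\leqslant V\leqslant0$,
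where the scalar function $W$ satisfies one of the following conditions for all
$f\in\sH^1$:
\begin{enumerate}
\item[\textup{(a)}] $\int W|f|^2\leqslant\vartheta\,k[f]$, where $0<\vartheta<3/2$;
\item[\textup{(b)}] $\|Wf\|\leqslant A\|\nabla f\|$, where $0<A<\sqrt3$.
\end{enumerate}
Then $\lambda_n=\mu_n$ for all $n\in\mathbb N$ and for both choices of
$\Lambda_\pm$. Moreover, $\lambda_1\geqslant\lambda_*$, where
\begin{align}
 \lambda_*&:=\frac{\varsigma^2-1}{\varsigma^2+1}>-1,
 &\varsigma&:=\frac2\vartheta-\frac43,&&\text{in case \textup{(a)}},\label{la}\\
 \lambda_*&:=\frac{2\gamma-1}{2-\gamma}>-\frac12,
 &\gamma&:=\sqrt{1-A^2/3},&&\text{in case \textup{(b)}}.\label{lb}
\end{align}
For every $\vartheta>3/2$ and $A>\sqrt3$ there is a bounded $W$ satisfying the
inequalities in \textup{(a)} and \textup{(b)} for which Talman's formula fails
for $V=-W$.
\end{The}

For example, by the rearrangement and Kato inequalities, (a) holds whenever the
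symmetric decreasing rearrangement of $W$ is at most $\nu/|x|$ with
$\nu<3/\pi\approx0.955$. For a single Coulomb singularity this is less than the
known range, which exploits the position of the singularity.

Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV} studied how low the
first eigenvalue can be if an $\sL^p$--norm of the potential is given. We
consider the critical exponent $p=3$. Let $\ell(t)$ be the infimum of Talman's
level $\lambda_1$ over electrostatic $V\leqslant0$ with
$\|V\|_{\sL^3}\leqslant t$.

\begin{Cor}\label{Keller}
Let $t_*:=3(\pi/2)^{2/3}$. Then
\[
 \ell(t)>-\tfrac12\ \text{ for }t<t_*,\qquad
 \lim_{t\nearrow t_*}\ell(t)=-\tfrac12,\qquad
 \ell(t)=-1\ \text{ for }t>t_*.
\]
\end{Cor}

Thus the continuous descent to $-1$, stated for $p\geqslant d$ in Theorem~1.1 of
\cite{DGPV}, does not take place at the endpoint $p=d=3$.

\section{Weighted spectral subspaces}\label{weights}

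Let $\cD:=\ba\cdot\bp$ be the massless Dirac operator and $\Pi_\pm$ its spectral
projectors, so that $\cD=\pm|\bp|$ on $\ran\Pi_\pm$. Let $\dH^{1/2}\subset\sL^3$
be the completion of $C_0^\infty$ in the norm $\|\cdot\|_+:=k[\cdot]^{1/2}$, and
let $\|\cdot\|_-$ be the norm of its dual $\dH^{-1/2}$. The operator $\cD$ maps
$\dH^{1/2}$ isometrically onto $\dH^{-1/2}$.

We write $X=(x,y)\in\R^4_+:=\R^3\times(0,\infty)$. Recall that
\begin{equation}\label{trace}
 k\big[F(\cdot,0)\big]\leqslant\int_{\R^4_+}|\nabla F|^2
 \quad\text{for }F\in\sH^1(\R^4_+),
\end{equation}
with equality for harmonic extensions $F(\cdot,y)=\mathrm e^{-y|\bp|}f$.

In this section we fix $\vartheta<3/2$ and a number $\tau$ with
$\max\{\vartheta,1\}<\tau<3/2$. In the next two lemmas $U\in C_0^\infty(\R^3)$ is
real, of arbitrary sign, and
\begin{equation}\label{hom}
 \int U|f|^2\leqslant\vartheta\,k[f]\quad\text{for all }f\in\dH^{1/2}.
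\end{equation}

\begin{Lem}\label{phi}
There is a harmonic function $\phi\in C^\infty\big(\overline{\R^4_+}\big)$ such
that $\phi>0$, the functions $\phi$, $1/\phi$ and $\nabla\phi$ are bounded, and
\begin{equation}\label{Robin}
 -\partial_y\phi=\tau^{-1}U\phi\quad\text{for }y=0.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{hom} and the Lax--Milgram lemma there is a real $g\in\dH^{1/2}$ with
$|\bp|g=\omega:=\tau^{-1}U(1+g)$. We have $\omega\in\sL^2$. If $\omega\in\sH^s$,
then $\nabla g\in\sH^s$ and hence $\omega\in\sH^{s+1}$. Thus
$\omega\in C_0^\infty$, and
\[
 \phi(x,y):=1+\frac1{2\pi^2}\int_{\R^3}\frac{\omega(z)\,\mathrm dz}{|x-z|^2+y^2}
\]
is the harmonic extension of $1+g$. It is smooth up to the boundary, has bounded
gradient, tends to $1$ at infinity and satisfies \eqref{Robin}.

The function $f:=\max\{-1-g,0\}$ is Lipschitz with compact support. Formula
\eqref{kform} gives $k[f]\leqslant-k[g,f]$, and
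\[
 -k[g,f]=\tau^{-1}\int Uf^2\leqslant\frac\vartheta\tau\,k[f].
\]
Hence $f=0$, and $\phi>0$ in $\R^4_+$ by the maximum principle. A zero of $\phi$
on the boundary would contradict Hopf's lemma, in view of \eqref{Robin}.
\end{proof}

We call $w:=\phi(\cdot,0)^{-1/2}$ the \emph{weight associated with $U$}.

\begin{Lem}\label{coercive}
There is $c>0$, depending only on $\tau$, such that
\[
 \pm\langle w\psi,\cD w\psi\rangle-\int U|w\psi|^2\geqslant c\,k[w\psi]
 \quad\text{for all }\psi\in\Pi_\pm\sH^1.
\]
\end{Lem}

\begin{proof}
Since $w$ is bounded and Lipschitz, we may assume by density that
$\widehat\psi\in C_0^\infty(\R^3\setminus\{0\})$. Then
$F(\cdot,y):=\mathrm e^{-y|\bp|}\psi$ is harmonic, decays rapidly with all its
derivatives, and solves $\partial_yF\pm\cD F=0$.

For a unit vector $e=(e',e_4)\in\R^4$ the matrix
$\Gamma(e):=e_4\mp\ii\ba\cdot e'$ is unitary. The equation for $F$ reads
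$\sum_{j=1}^4\Gamma(e^{j})\partial_{e^{j}}F=0$ in every orthonormal basis
$e^1,\dots,e^4$. Therefore
$|\partial_{e^1}F|^2\leqslant3\sum_{j=2}^4|\partial_{e^j}F|^2$, that is,
\begin{equation}\label{SW}
 |\partial_eF|^2\leqslant\tfrac34|\nabla F|^2\quad\text{for every unit vector }e.
\end{equation}

The term $\langle w\psi,-\ii(\ba\cdot\nabla w)\psi\rangle$ is purely imaginary.
Hence the left hand side of the claimed inequality equals
\[
 I:=\int_{\R^3}w^2\Big(\re\big\langle\psi,|\bp|\psi\big\rangle_{\C^4}-U|\psi|^2\Big).
\]
By \eqref{Robin}, $I$ is the outward flux through $\partial\R^4_+$ of the vector
field $\frac12\phi^{-1}\nabla|F|^2-\tau\phi^{-2}|F|^2\nabla\phi$. With
$B:=\nabla\phi/\phi$ the divergence theorem gives
\[
 I=\int_{\R^4_+}\phi^{-1}\Big(|\nabla F|^2
 -(1+2\tau)\re\big\langle F,(B\cdot\nabla)F\big\rangle_{\C^4}
 +2\tau|B|^2|F|^2\Big).
\]
Put $s:=|\nabla F|$ and $t:=|B||F|$. By \eqref{SW} the bracket is at least
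\[
 s^2-\frac{\sqrt3}2(1+2\tau)\,st+2\tau t^2.
\]
This quadratic form is positive definite, because
\[
 3(1+2\tau)^2-32\tau=(2\tau-3)(6\tau-1)<0.
\]
It is therefore bounded below by $c(s+t/2)^2$ with $c=c(\tau)>0$. Since
$|\nabla(\phi^{-1/2}F)|\leqslant\phi^{-1/2}(s+t/2)$, the lemma follows from
\eqref{trace}.
\end{proof}

\begin{Pro}\label{key}
Let $V\in C_0^\infty$ be Hermitian with $-U_-\leqslant V\leqslant U_+$, where the
real functions $U_\pm\in C_0^\infty$ satisfy \eqref{hom}. Then, with $c$ from
Lemma~\ref{coercive},
\begin{equation}\label{apriori}
 \big\|(\cD+V)\Psi\big\|_-\geqslant\frac c2\,\|\Psi\|_+
 \quad\text{for all }\Psi\in\dH^{1/2}.
\end{equation}
\end{Pro}

\begin{proof}
By density we may take $\Psi\in\sH^1$. Let $w_1$ and $w_2$ be the weights
associated with $U_-$ and $U_+$, respectively. We claim that
\begin{equation}\label{split}
 \Psi=w_1\psi_++w_2\psi_-\quad\text{for some }\psi_\pm\in\Pi_\pm\sH^1.
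\end{equation}
The function $m:=w_1/w_2$ is bounded and Lipschitz, and $\inf m>0$. So
$\Pi_+m\Pi_+\geqslant\inf m$ is invertible on $\Pi_+\sL^2$, and there is
$\psi_+\in\Pi_+\sL^2$ with $\Pi_+m\psi_+=\Pi_+(\Psi/w_2)$. Since $\Pi_+$ commutes
with translations, the difference quotients of $\psi_+$ are bounded in $\sL^2$ by
\[
 (\inf m)^{-1}\big(\|\nabla(\Psi/w_2)\|+\|\nabla m\|_\infty\|\psi_+\|\big).
\]
Thus $\psi_+\in\sH^1$, and $\psi_-:=\Psi/w_2-m\psi_+$ belongs to $\Pi_-\sH^1$.
This proves \eqref{split}.

Put $\Psi_1:=w_1\psi_+$, $\Psi_2:=w_2\psi_-$ and $N^2:=k[\Psi_1]+k[\Psi_2]$. By
the symmetry of $\cD+V$ and Lemma~\ref{coercive},
\[
 \re\big\langle\Psi_1-\Psi_2,(\cD+V)\Psi\big\rangle
 =\big\langle\Psi_1,(\cD+V)\Psi_1\big\rangle
 -\big\langle\Psi_2,(\cD+V)\Psi_2\big\rangle\geqslant cN^2.
\]
As $\|\Psi_1\pm\Psi_2\|_+\leqslant\sqrt2N$, we obtain \eqref{apriori}.
\end{proof}

\section{Self--adjointness: proofs}\label{saproofs}

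\subsection{Proof of Theorem~\ref{main}}

Multiplication by $\eta\in C_0^\infty$ is bounded from $\dH^{1/2}$ to $\sH^{1/2}$
and, by duality, from $\sH^{-1/2}$ to $\dH^{-1/2}$. In particular
$\eta^2V:\dH^{1/2}\to\dH^{-1/2}$ is bounded for every potential $V$. We write
$\eta_z:=\eta(\cdot-z)$.

\begin{Lem}\label{local}
Let $V$ be a potential and let $\eta\in C_0^\infty$ be real and equal to $1$ near
the origin. Suppose that for some $c_0>0$
\begin{equation}\label{localbound}
 \big\|(\cD+\eta_z^2V)\Psi\big\|_-\geqslant c_0\|\Psi\|_+
 \quad\text{for all }z\in\R^3,\ \Psi\in\dH^{1/2}.
\end{equation}
Then $H_0+V\pm\ii:\sH^{1/2}\to\sH^{-1/2}$ are bijective, and their inverses are
bounded in terms of $c_0$ and $\eta$. The restriction $H$ of $H_0+V$ to
$\{\Psi\in\sH^{1/2}:(H_0+V)\Psi\in\sL^2\}$ is the unique distinguished
realisation.
\end{Lem}

\begin{proof}
Put $S:=H_0+V$. Choose a real $\zeta\in C_0^\infty$ with $\eta\zeta=\zeta$ and a
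lattice $\mathcal Z$ with $\sum_{z\in\mathcal Z}\zeta_z^2=1$. Then
\[
 (\cD+\eta_z^2V)\zeta_z\Psi
 =\eta_z\big(\zeta_zS\Psi-(\zeta_z\beta+\ii\ba\cdot\nabla\zeta_z)\Psi\big).
\]
We apply \eqref{localbound} to $\zeta_z\Psi$, square and sum over $\mathcal Z$.
The standard equivalence of $\|f\|_{\sH^s}^2$ and
$\sum_z\|\zeta_zf\|^2_{\sH^s}$ for $s=\pm1/2$ gives
\[
 \|\Psi\|_{\sH^{1/2}}\leqslant C_1\big(\|S\Psi\|_{\sH^{-1/2}}+\|\Psi\|\big),
\]
with $C_1$ depending only on $c_0$ and $\eta$. The imaginary part of
$\langle\Psi,(S\pm\ii)\Psi\rangle$ yields
$\|\Psi\|^2\leqslant\|(S\pm\ii)\Psi\|_{\sH^{-1/2}}\|\Psi\|_{\sH^{1/2}}$. Together
these estimates show that $S+\ii$ and $S-\ii$ are bounded below. They are adjoint
to each other, hence bijective.

It follows that $H$ is symmetric and that $H\pm\ii$ map onto $\sL^2$. So $H$ is
self--adjoint. Any operator satisfying \eqref{dist} is a restriction of $H$,
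which gives uniqueness.
\end{proof}

For $\varepsilon,R>0$ there is a radial $\eta\in C_0^\infty(\R^4)$ with
\begin{equation}\label{cutoff}
 0\leqslant\eta\leqslant1,\quad\eta=1\text{ near }0,\quad
 \eta(X)=0\text{ for }|X|\geqslant R,\quad
 |\nabla\eta(X)|\leqslant\frac\varepsilon{|X|},
\end{equation}
because $\int_0^R\mathrm dr/r=\infty$. We use the same letter for its restriction
to $\R^3$. Let $F$ be the harmonic extension of $f\in C_0^\infty$. Hardy's
inequality in $\R^4$, applied to the even reflection of $F$, gives
$\||X|^{-1}F\|\leqslant\|\nabla F\|$. So by \eqref{trace} and Kato's inequality
$|x|^{-1}\leqslant\frac\pi2|\bp|$,
\[
 k[\eta f]\leqslant(1+\varepsilon)^2k[f],\qquad
 \|\eta f\|^2\leqslant\frac\pi2R\,k[f].
\]

Now let $V\in\mathcal F_\vartheta$ with $0<\vartheta<3/2$. Choose $\varepsilon$
and $R$ so small that
\[
 \vartheta':=(1+\varepsilon)^2\vartheta+\frac\pi2CR<\frac32.
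\]
By \eqref{class}, $\langle\eta_z^2U_\pm,|f|^2\rangle\leqslant\vartheta'k[f]$ for
all $z$ and all $f\in C_0^\infty$. Since $k$ is translation invariant, the same
holds for $j_\delta*(\eta_z^2U_\pm)$. Thus Proposition~\ref{key} applies to
$j_\delta*(\eta_z^2V)$, with a constant depending only on $\vartheta'$. As
operators from $\dH^{1/2}$ to $\dH^{-1/2}$, these potentials are averages of
translates of $\eta_z^2V$, so they converge strongly to $\eta_z^2V$ as
$\delta\searrow0$. This proves \eqref{localbound}, and Lemma~\ref{local} gives
the distinguished realisation.

The bounded potentials $V_\delta:=j_\delta*V$ satisfy \eqref{class} with the same
$\vartheta$ and $C$. Hence $(H_0+V_\delta+\ii)^{-1}:\sH^{-1/2}\to\sH^{1/2}$ is
bounded uniformly in $\delta$. Since $V_\delta\to V$ strongly from $\sH^{1/2}$ to
$\sH^{-1/2}$, the resolvent identity gives the last statement.\qed

\subsection{Proof of Theorem~\ref{operator}}

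For a smooth spinor $\Psi$ put $Z_j:=\partial_j\Psi-\frac\ii3\alpha_j\cD\Psi$,
$j=1,2,3$. Then $\sum_j\alpha_jZ_j=0$, and consequently
\begin{equation}\label{twistor}
 |\nabla\Psi|^2=|Z|^2+\tfrac13|\cD\Psi|^2.
\end{equation}
As in \eqref{SW}, $|e\cdot Z|^2\leqslant\frac23|Z|^2$ for unit vectors
$e\in\R^3$. For a real scalar function $V$ we have
$\re\langle\Psi,\ii\alpha_jV\Psi\rangle_{\C^4}=0$, so that
\[
 \tfrac12\partial_j|\Psi|^2
 =\re\big\langle\Psi,Z_j+\tfrac\ii3\alpha_j(\cD+V)\Psi\big\rangle_{\C^4}.
\]
Therefore, almost everywhere,
\begin{equation}\label{Kato3}
 \big|\nabla|\Psi|\big|\leqslant\sqrt{\tfrac23}\,|Z|+\tfrac13\big|(\cD+V)\Psi\big|.
\end{equation}

\begin{proof}[Proof of \textup{(b)}]
Let $\Psi\in C_0^\infty$, $t\in[0,1]$ and $G:=(\cD+tV)\Psi$. Since
$\|\nabla\Psi\|=\|\cD\Psi\|$, \eqref{twistor} gives
$\|Z\|^2=\frac23\|\cD\Psi\|^2$. By \eqref{Kato3},
$\|\nabla|\Psi|\|\leqslant\frac23\|\cD\Psi\|+\frac13\|G\|$. We insert
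\eqref{opbound} with $f=|\Psi|$ into $\|\cD\Psi\|\leqslant\|G\|+\|V\Psi\|$ and
obtain
\[
 \Big(1-\frac{2A}3\Big)\|\cD\Psi\|\leqslant\Big(1+\frac A3\Big)\|G\|+C\|\Psi\|.
\]
By symmetry, $\|\Psi\|\leqslant\|(H_0+tV\pm\ii)\Psi\|$. So the norm continuous
families $H_0+tV\pm\ii:\sH^1\to\sL^2$ are uniformly bounded below. They are
bijective at $t=0$, hence also at $t=1$. Thus $H_0+V$ is self--adjoint on
$\sH^1$, and its graph norm is equivalent to the $\sH^1$--norm.
\end{proof}

For (a) we need the second half of the next lemma. Note that
$\|Wf\|\leqslant A\|\nabla f\|$ implies $W\leqslant A|\bp|$, by operator
monotonicity of the square root. In the same way \eqref{opbound} implies that $v$
is bounded on $\sH^{1/2}$.

\begin{Lem}\label{BS}
Let $W\geqslant0$ be a scalar function and $K_W:=\sqrt W\cD^{-1}\sqrt W$.
\begin{enumerate}
\item[\textup{(a)}] If $\int W|f|^2\leqslant\vartheta\,k[f]$ for all $f\in\sH^1$,
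then $\|K_W\|\leqslant2\vartheta/3$.
\item[\textup{(b)}] If $\|Wf\|\leqslant A\|\nabla f\|$ for all $f\in\sH^1$, then
$\|K_W\|\leqslant A/\sqrt3$.
\end{enumerate}
\end{Lem}

\begin{proof}
The compressions of $K_W$ to the sets $\{|x|\leqslant n,\ W\leqslant n\}$
converge strongly to $K_W$. So we may assume that $W$ is bounded with compact
support. Mollification preserves both hypotheses (the second by Jensen's
inequality) and approximates $\sqrt W$ in $\sL^6$, hence $K_W$ in norm. So we may
take $W\in C_0^\infty$.

Then $K_W$ is compact and self--adjoint. Let $K_Wg=\kappa g$ with $g\neq0$ and
$\kappa\neq0$. The spinor $\Psi:=\cD^{-1}\sqrt Wg\in\dH^{1/2}$ satisfies
$\cD\Psi=\kappa^{-1}W\Psi\neq0$. In case (a), Proposition~\ref{key} with
$V=-W/\kappa$ and $U_\pm=W/|\kappa|$ shows that $\vartheta/|\kappa|\geqslant3/2$.

Consider case (b). By the bootstrap used in Lemma~\ref{phi}, $\Psi$ is smooth. By
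\eqref{kernel}, $\Psi=O(|x|^{-2})$ and $\nabla\Psi=O(|x|^{-3})$. Put
$\varrho:=|\Psi|^2$. Since
$-\Delta\Psi=\kappa^{-2}W^2\Psi-\ii\kappa^{-1}(\ba\cdot\nabla W)\Psi$, relations
\eqref{twistor} and \eqref{Kato3} give
\[
 \Delta\varrho=2|Z|^2-\frac{4W^2}{3\kappa^2}\varrho,\qquad
 |\nabla\varrho|^2\leqslant\frac83\varrho|Z|^2.
\]
For $\varepsilon>0$ and $u:=(\varrho+\varepsilon)^{1/4}$ it follows that
\[
 -\Delta u=\frac1{4u^3}\Big(\frac34\frac{|\nabla\varrho|^2}{\varrho+\varepsilon}
 -\Delta\varrho\Big)\leqslant\frac{W^2}{3\kappa^2}\,u.
\]
We multiply by $f:=u-\varepsilon^{1/4}\geqslant0$, which is $O(|x|^{-4})$, and
integrate:
\[
 \int W^2f^2\leqslant A^2\|\nabla f\|^2\leqslant\frac{A^2}{3\kappa^2}\int W^2uf.
\]
As $\varepsilon\searrow0$ both integrals tend to $\int W^2|\Psi|>0$. Hence
$3\kappa^2\leqslant A^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{operator}(a)}]
Take $\eta$ as in \eqref{cutoff} and put $W:=\eta_z^2|V|$. By \eqref{opbound} and
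Hardy's inequality in $\R^3$,
\[
 \|Wf\|\leqslant\big\||V|\eta_zf\big\|\leqslant A'\|\nabla f\|,\qquad
 A':=(1+2\varepsilon)A+2CR.
\]
We choose $\varepsilon$ and $R$ so that $A'<\sqrt3$. Let $\Psi\in\dH^{1/2}$ and
$G:=(\cD+\eta_z^2V)\Psi$, so that $\Psi=\cD^{-1}G-\cD^{-1}\eta_z^2V\Psi$. Using
$W\leqslant A'|\bp|$ and Lemma~\ref{BS}(b), we find
\[
 \|\sqrt W\Psi\|\leqslant\sqrt{A'}\|G\|_-+\frac{A'}{\sqrt3}\|\sqrt W\Psi\|,\qquad
 \|\Psi\|_+\leqslant\|G\|_-+\sqrt{A'}\|\sqrt W\Psi\|.
\]
This proves \eqref{localbound}, and Lemma~\ref{local} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

Let $W_0$ and $\psi_0$ be as in \eqref{LYpair}. Choose $\zeta\in C_0^\infty$,
supported in the unit ball, such that $0\leqslant\zeta\leqslant1$, $\zeta(x)=1$
for $|x|\leqslant1/2$, and $\sqrt{1-\zeta^2}$ is smooth. With $z_n:=(4n,0,0)$ and
$\zeta_n:=\zeta(\cdot-z_n)$ put
\[
 V(x):=-\sum_{n\geqslant1}\zeta_n(x)^2\,nW_0\big(n(x-z_n)\big).
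\]
The IMS localisation formulas for $|\bp|$ and $-\Delta$ give
\[
 \sum_nk[\zeta_nf]\leqslant k[f]+C\|f\|^2,\qquad
 \sum_n\|\nabla(\zeta_nf)\|^2\leqslant\|\nabla f\|^2+C\|f\|^2.
\]
(For the first one use \eqref{kform}; the error kernel is bounded by a multiple
of $\min\{|x-z|^{-2},|x-z|^{-4}\}$.) By \eqref{LYbounds} and scaling,
$V\in\mathcal F_{3/2}$ and \eqref{opbound} holds with $A=\sqrt3$.

Consider
\[
 \Psi_n(x):=\zeta\big(2(x-z_n)\big)\,n^{3/2}\psi_0\big(n(x-z_n)\big).
\]
Since $\cD\psi_0=W_0\psi_0$ and $\psi_0\in\sL^2$, both $\|\Psi_n\|$ and
$\|(H_0+V)\Psi_n\|$ are bounded. On the other hand
$|v[\Psi_n]|/n\to\int W_0|\psi_0|^2>0$, so $\|\Psi_n\|_{\sH^{1/2}}\to\infty$.

If $H$ were a distinguished realisation, then $\Psi_n\in D(H^*)=D(H)$. By the
closed graph theorem the embedding of $D(H)$ into $\sH^{1/2}$ would be continuous
in the graph norm. This is a contradiction.\qed

\section{Minimax principles: proofs}\label{mmproofs}

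We use Theorem~2 of \cite{MM} with $q=h_0$, which then reads as follows. Let $V$
be a potential. Suppose that
\begin{equation}\label{formpert}
 H_0+\alpha\sgn H_0+V:\sH^{1/2}\to\sH^{-1/2}\quad
 \text{is invertible for all large }\alpha>0;
\end{equation}
in the terminology of \cite{Nenciu,MM}, $v$ is a form perturbation of $h_0$.
Suppose also that
\begin{equation}\label{gap}
 \sup_{\Psi\in\mathfrak D_-\setminus\{0\}}\frac{h_0[\Psi]+v[\Psi]}{\|\Psi\|^2}
 =-1<\lambda_1.
\end{equation}
Then $\lambda_n=\mu_n$ for all $n$.

In the next two subsections we assume (a) or (b) of Theorem~\ref{minimax}. In
both cases $W\leqslant2|\bp|$, and $\|K_W\|<1$ by Lemma~\ref{BS}. The equality in
\eqref{gap} follows from $-2k\leqslant v\leqslant0$, by taking spinors in
$\mathfrak D_-$ with small momenta.

\subsection{The form perturbation property}

For $\kappa>0$ we have
\[
 (1+\kappa|x|)\mathrm e^{-\kappa|x|}
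 =\int_{\R^3}\mathrm e^{\ii\xi\cdot x}
 \frac{4\kappa^3\,\mathrm d\xi}{\pi^2(\kappa^2+|\xi|^2)^3},
\]
and the measure on the right has mass $1$. By \eqref{kernel}, the operator
$\sqrt W\cD(\bp^2+\kappa^2)^{-1}\sqrt W$ is therefore an average of the operators
$\mathrm e^{\ii\xi\cdot x}K_W\mathrm e^{-\ii\xi\cdot x}$. Hence
\begin{equation}\label{average}
 \big\|\sqrt W\cD(\bp^2+\kappa^2)^{-1}\sqrt W\big\|\leqslant\|K_W\|.
\end{equation}
With $E:=\sqrt{\bp^2+1}$ we can write
\[
 (H_0+\alpha\sgn H_0)^{-1}=\frac{\cD+\beta}{E(E+\alpha)}
 =\frac2\pi\int_0^\infty\frac{\cD}{\bp^2+1+s^2}\,
 \frac{\alpha\,\mathrm ds}{\alpha^2+s^2}+\frac\beta{E(E+\alpha)}.
\]
Thus
$\|\sqrt W(H_0+\alpha\sgn H_0)^{-1}\sqrt W\|\leqslant\|K_W\|+2/\alpha$, which is
less than $1$ for large $\alpha$. Since $V=\sqrt WM\sqrt W$ with
$|M|\leqslant1$, a Neumann series gives \eqref{formpert}.

\subsection{The lower bound on $\lambda_1$}

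For $\lambda\in(-1,1)$ put
\[
 q_\lambda[\Psi]:=h_0[\Psi]-\lambda\|\Psi\|^2,\qquad
 K(\lambda):=\sqrt W(H_0-\lambda)^{-1}\sqrt W.
\]
For $g\in\sL^2$ let $\Psi_g:=(H_0-\lambda)^{-1}\sqrt Wg\in\sH^{1/2}$. Then for
all $\Psi\in\sH^{1/2}$
\begin{equation}\label{square}
 q_\lambda[\Psi-\Psi_g]=q_\lambda[\Psi]-2\re\langle g,\sqrt W\Psi\rangle
 +\langle g,K(\lambda)g\rangle.
\end{equation}

\begin{Lem}\label{BSminimax}
If $K(\lambda)\leqslant1$, then $\lambda_1\geqslant\lambda$ for both choices of
$\Lambda_\pm$.
\end{Lem}

\begin{proof}
Fix $\Psi_+\in\mathfrak D_+\setminus\{0\}$. For $g\in\sL^2$,
$\Psi_-\in\mathfrak D_-$ and $\Psi:=\Psi_++\Psi_-$ let
\[
 L(g,\Psi_-):=q_\lambda[\Psi]-2\re\langle g,\sqrt W\Psi\rangle+\|g\|^2.
\]
By \eqref{square}, $L(g,\Psi_-)\geqslant q_\lambda[\Psi-\Psi_g]$. For each $g$ we
can choose $\Psi_-$ so that $\Psi-\Psi_g\in\ran P_+$. This is clear for
$\Lambda_\pm=P_\pm$ and follows from \eqref{graph} for $\Lambda_\pm=T_\pm$. Hence
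$\inf_g\sup_{\Psi_-}L\geqslant0$.

The function $L$ is continuous, convex and coercive in $g$, and concave in
$\Psi_-$. So the infimum and the supremum can be interchanged (\cite{ET},
Proposition~VI.2.3). Since
$\inf_gL=q_\lambda[\Psi]-\|\sqrt W\Psi\|^2\leqslant q_\lambda[\Psi]+v[\Psi]$, we
get $\sup_{\Psi_-}\big(q_\lambda[\Psi]+v[\Psi]\big)\geqslant0$. As
$\|\Psi\|\geqslant\|\Psi_+\|>0$, this implies $\lambda_1\geqslant\lambda$.
\end{proof}

It remains to show that $K(\lambda_*)\leqslant1$. In case (a) we use
\[
 (H_0-\lambda)^{-1}=\frac{\cD+\beta+\lambda}{\bp^2+1-\lambda^2}
 \leqslant\frac{\cD}{\bp^2+1-\lambda^2}
 +\frac12\sqrt{\frac{1+\lambda}{1-\lambda}}\,\frac1{|\bp|}.
\]
By \eqref{average}, Lemma~\ref{BS}(a) and \eqref{la},
$K(\lambda_*)\leqslant\vartheta(2/3+\varsigma/2)=1$.

In case (b) take $\lambda=\lambda_*$ and $g\in\sL^2$. Let $\varphi$ be the upper
2--spinor of $\Psi_g$ and put $\chi:=(\bs\cdot\bp)^{-1}W\varphi$. Then
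$\chi\in\dH^{1/2}$. By duality and by Lemma~\ref{BS}(b), respectively,
\[
 \|\chi\|^2\leqslant A^2\|\varphi\|^2,\qquad
 \|\sqrt W\chi\|^2\leqslant\frac{A^2}3\|\sqrt W\varphi\|^2.
\]
For $s:=1/(1+\gamma)$ the spinor $\Psi:=\binom{\varphi}{s\chi}\in\sH^{1/2}$
therefore satisfies
\[
 q_\lambda[\Psi]-\|\sqrt W\Psi\|^2\geqslant
 \Big(2s-1-\frac{s^2A^2}3\Big)\|\sqrt W\varphi\|^2
 +\big(1-\lambda-(1+\lambda)s^2A^2\big)\|\varphi\|^2.
\]
Both coefficients vanish by \eqref{lb}. The upper component of $\Psi-\Psi_g$ is
zero, so $q_\lambda[\Psi-\Psi_g]\leqslant0$. Now \eqref{square} gives
\[
 \langle g,K(\lambda)g\rangle\leqslant
 2\re\langle g,\sqrt W\Psi\rangle-\|\sqrt W\Psi\|^2\leqslant\|g\|^2.
\]
We have shown that $\lambda_1\geqslant\lambda_*>-1$. So \eqref{gap} holds, and
$\lambda_n=\mu_n$ for all $n$.

\subsection{Optimality and proof of Corollary~\ref{Keller}}

Let $\Lambda_\pm=T_\pm$ and $V=-W$ with $W(x):=\nu nW_0(nx)$, where $\nu,n>0$. By
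\eqref{LYbounds}, the inequalities in Theorem~\ref{minimax} hold with
$\vartheta=3\nu/2$ and $A=\sqrt3\nu$. Moreover, $\|W\|_{\sL^3}=\nu t_*$.

Let $\varphi_0$ and $\chi_0$ be the upper and lower components of $\psi_0$. Then
$\bs\cdot\bp\,\varphi_0=W_0\chi_0$, and direct integration gives
\[
 J:=\int W_0|\varphi_0|^2=\int W_0|\chi_0|^2,\qquad\|\chi_0\|^2=3\|\varphi_0\|^2.
\]
Fix the upper component $n\varphi_0(nx)$ and $\lambda\in(-1,1)$. Maximising
pointwise over the lower component, we see that $q_\lambda+v$ is at most
\[
 Q:=\int\bigg(\frac{W_0^2|\chi_0|^2}{\nu W_0+(1+\lambda)/n}
 +\Big(\frac{1-\lambda}n-\nu W_0\Big)|\varphi_0|^2\bigg).
\]
Hence $Q<0$ implies $\lambda_1\leqslant\lambda$.

If $\nu>1$, then $Q\leqslant(\nu^{-1}-\nu)J+2\|\varphi_0\|^2/n$. For large $n$
this is negative for all $\lambda\in(-1,1)$, so $\lambda_1=-1$. But $W$ is
bounded and vanishes at infinity, so $b=1$ and $\mu_1$ cannot be $-1$. This
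proves the last statement of Theorem~\ref{minimax}.

If $\nu=1$, then by monotone convergence, as $n\to\infty$,
\[
 nQ=(1-\lambda)\|\varphi_0\|^2
 -(1+\lambda)\int\frac{W_0|\chi_0|^2}{W_0+(1+\lambda)/n}
 \longrightarrow-(2+4\lambda)\|\varphi_0\|^2.
\]
Given $\lambda>-1/2$, we thus have $Q<0$ for some $n$. By continuity this remains
true for some $\nu<1$. Since $\ell$ is non--increasing,
$\lim_{t\nearrow t_*}\ell(t)\leqslant-1/2$.

Conversely, H\"older's inequality and the sharp Sobolev inequality
$\|\nabla f\|^2\geqslant3(\pi/2)^{4/3}\|f\|_{\sL^6}^2$ show that every
$W\geqslant0$ with $\|W\|_{\sL^3}\leqslant t$ satisfies
$\|Wf\|\leqslant\sqrt3\,(t/t_*)\|\nabla f\|$. For $t<t_*$, \eqref{lb} gives
$\ell(t)>-1/2$. For every $t$ the equality in \eqref{gap} holds as before, so
$\ell(t)\geqslant-1$. The case $\nu>1$ above now gives $\ell(t)=-1$ for
$t>t_*$.\qed

\appendix
\section*{Appendix: free Dirac operator}
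\setcounter{section}{1}
\setcounter{equation}{0}

We follow \cite{Thaller}, Chapter~1. With the Pauli matrices
$\bs=(\sigma_1,\sigma_2,\sigma_3)$ put
\[
 \alpha_j:=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
 \beta:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad H_0:=\ba\cdot\bp+\beta.
\]
The operator $H_0$ is self--adjoint on $\sH^1$, and
\begin{equation}\label{graph}
 P_+\sH^{1/2}=\bigg\{\binom{\varphi}{(1+\sqrt{\bp^2+1})^{-1}\bs\cdot\bp\,\varphi}:
 \varphi\in\sH^{1/2}(\R^3,\C^2)\bigg\}.
\end{equation}
For $\kappa\geqslant0$ the operator $\cD(\bp^2+\kappa^2)^{-1}$ is the convolution
with
\begin{equation}\label{kernel}
 \frac{\ii\ba\cdot x}{4\pi|x|^3}\,(1+\kappa|x|)\,\mathrm e^{-\kappa|x|}.
\end{equation}
The form of $|\bp|$ is
\begin{equation}\label{kform}
 k[f,g]=\frac1{2\pi^2}\iint
 \frac{\overline{(f(x)-f(z))}\,(g(x)-g(z))}{|x-z|^4}\,\mathrm dx\,\mathrm dz.
\end{equation}

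The potential and the spinor of Loss and Yau \cite{LY} are
\begin{equation}\label{LYpair}
 W_0(x):=\frac3{1+|x|^2},\qquad
 \psi_0(x):=\frac{1+\ii\ba\cdot x}{(1+|x|^2)^{3/2}}\,(1,0,0,0)^\top.
\end{equation}
Differentiation gives $\cD\psi_0=W_0\psi_0$. The positive function
$u:=(1+|x|^2)^{-1}$ has the harmonic extension $(|x|^2+(1+y)^2)^{-1}$, so
$|\bp|u=\frac23W_0u$. Also $-\Delta\sqrt u=\frac13W_0^2\sqrt u$. The ground state
representations for $|\bp|$ and $-\Delta$ therefore give
\begin{equation}\label{LYbounds}
 \int W_0|f|^2\leqslant\frac32\,k[f],\qquad\|W_0f\|^2\leqslant3\|\nabla f\|^2.
\end{equation}

\begin{thebibliography}{99}

\bibitem{AQ} H.~Ammari and J.~Qiu. The concentration conjecture for
Dirac--Coulomb operators. arXiv:2610.28193.

\bibitem{DES} J.~Dolbeault, M.~J. Esteban, and \'E.~S\'er\'e. On the eigenvalues
of operators with gaps. Application to Dirac operators. \emph{J. Funct. Anal.}
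174 (2000).

\bibitem{DGPV} J.~Dolbeault, D.~Gontier, F.~Pizzichillo, and H.~Van Den Bosch.
Keller and Lieb--Thirring estimates of the eigenvalues in the gap of Dirac
operators. arXiv:2210.03091.

\bibitem{ET} I.~Ekeland and R.~Temam. \emph{Convex Analysis and Variational
Problems}. North-Holland, 1976.

\bibitem{ELS19} M.~J. Esteban, M.~Lewin, and \'E.~S\'er\'e. Domains for
Dirac--Coulomb min-max levels. \emph{Rev. Mat. Iberoam.} 35 (2019).

\bibitem{ELS1} M.~J. Esteban, M.~Lewin, and \'E.~S\'er\'e. Dirac--Coulomb
operators with general charge distribution. I. Distinguished extension and
min-max formulas. arXiv:2003.04004.

\bibitem{ELS2} M.~J. Esteban, M.~Lewin, and \'E.~S\'er\'e. Dirac--Coulomb
operators with general charge distribution. II. The lowest eigenvalue.
arXiv:2003.04051.

\bibitem{FL} R.~L. Frank and M.~Loss. Which magnetic fields support a zero mode?
\emph{J. Reine Angew. Math.} 788 (2022).

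\bibitem{GLS} M.~Griesemer, R.~T. Lewis, and H.~Siedentop. A minimax principle
for eigenvalues in spectral gaps: Dirac operators with Coulomb potentials.
\emph{Doc. Math.} 4 (1999).

\bibitem{Hijazi} O.~Hijazi. A conformal lower bound for the smallest eigenvalue
of the Dirac operator and Killing spinors. \emph{Comm. Math. Phys.} 104 (1986).

\bibitem{HMZ} O.~Hijazi, S.~Montiel, and X.~Zhang. Conformal lower bounds for the
Dirac operator of embedded hypersurfaces. \emph{Asian J. Math.} 6 (2002).

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}.
Springer, 1966.

\bibitem{LY} M.~Loss and H.-T. Yau. Stability of Coulomb systems with magnetic
fields. III. Zero energy bound states of the Pauli operator. \emph{Comm. Math.
Phys.} 104 (1986).

\bibitem{MV} V.~G. Maz'ya and I.~E. Verbitsky. The form boundedness criterion for
the relativistic Schr\"odinger operator. \emph{Ann. Inst. Fourier} 54 (2004).

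\bibitem{MM} S.~Morozov and D.~M\"uller. On the minimax principle for
Coulomb--Dirac operators. \emph{Math. Z.} 280 (2015).

\bibitem{Nenciu} G.~Nenciu. Self-adjointness and invariance of the essential
spectrum for Dirac operators defined as quadratic forms. \emph{Comm. Math. Phys.}
48 (1976).

\bibitem{SST} L.~Schimmer, J.~P. Solovej, and S.~Tokus. Friedrichs extension and
min-max principle for operators with a gap. \emph{Ann. Henri Poincar\'e} 21
(2020).

\bibitem{SW} E.~M. Stein and G.~Weiss. Generalization of the Cauchy--Riemann
equations and representations of the rotation group. \emph{Amer. J. Math.} 90
(1968).

\bibitem{Thaller} B.~Thaller. \emph{The Dirac Equation}. Springer, 1992.

\end{thebibliography}

\end{document}
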